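\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\mfS}{{\mathfrak S}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\newcommand{\sharpP}{\#\mathsf{P}}

\begin{document}

\title[KL polynomials from leading coefficients]{Kazhdan-Lusztig polynomials from their leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a subtraction-free formula for the Kazhdan-Lusztig polynomials of
the classical Weyl groups in terms of the leading coefficients $\mu(x,w)$.
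For $\mfS_n$ it uses only the values of $\mu$ on $\mfS_{2n-2}$. It follows
that a positive counting rule for $\mu$ would give one for every
coefficient of every Kazhdan-Lusztig polynomial in these types. For an
arbitrary Coxeter group, each coefficient of $P_{1,w}$ is a single value of
$\mu$ in a Coxeter group with at most two more generators. Both results come
from an operation on Coxeter group elements which we call inflation. It
evaluates the terms omitted from the lower bound of Billey and Braden when
the first entry of a permutation is deleted.
\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan-Lusztig polynomials $P_{x,w}(q)$ of a Coxeter group have
nonnegative coefficients \cite{KL1,KL2,EW}. A central problem about them is
to find objects which these coefficients count. One precise form of the
problem asks whether the coefficients belong to the class $\sharpP$, that is,
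whether they count objects which have polynomial size and can be recognized
in polynomial time \cite{Pak}. This is open for the symmetric group $\mfS_n$.

The coefficient $\mu(x,w)$ of $q^{(l(w)-l(x)-1)/2}$ in $P_{x,w}$ has a special
role, since these numbers are the edge weights of the $W$-graph. They also
drive the defining recursion for $P_{x,w}$, but they enter it with a minus
sign. So that recursion does not turn a counting rule for $\mu$ into a
counting rule for the other coefficients. The relative difficulty of $\mu$
and of the whole polynomial has been unclear; see the introduction of
\cite{J}.

Billey and Braden \cite{BB} used hyperbolic localization \cite{Br} to write
$P_{x,w}(1)$ as a nonnegative combination of Kazhdan-Lusztig values of
patterns. They identified the multiplicities of the maximal patterns and
discarded the rest, which gave their lower bound. For standard parabolic
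subgroups, the graded multiplicities are the coefficients of the
Kazhdan-Lusztig basis in the hybrid basis of Grojnowski and Haiman
\cite{GH}; see also \cite{GW}. They are nonnegative in every Coxeter group
\cite{XZ}, and they factor the Kazhdan-Lusztig matrix into nonnegative
matrices \cite{BMS}.

Our main result (Theorem \ref{main}) identifies all of these multiplicities
for the pattern obtained by deleting the first entry of a permutation or
signed permutation. In each degree, the multiplicity is a value of $\mu$ on
an explicit pair of longer permutations. This has the following consequence.

\begin{thm}\label{counting}
Fix one of the types A, B, D. Every coefficient of every Kazhdan-Lusztig
polynomial of that type is given by an explicit sum of products of values of
$\mu$ of the same type. For $\mfS_n$, $n\ge2$, all these values are taken in
$\mfS_{2n-2}$. The function $(x,w,i)\mapsto[q^i]P_{x,w}$ lies in $\sharpP$ if
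and only if $\mu$ does.
\end{thm}

\noindent Here $[q^i]P$ is the coefficient of $q^i$ in $P$, and group elements
are given in one-line notation. If we allow the Coxeter diagram to change
type, then for lower intervals one value of $\mu$ is enough.

\begin{thm}\label{lower}
Let $(W,S)$ be any Coxeter system, let $w\in W$, and suppose that
$k=l(w)-2i\ge2$. Adjoin generators $t,t'$ with
\[m(t,t')=k,\qquad m(s,t)=3,\qquad m(s,t')=2\qquad(s\in S).\]
Let $D=\langle t,t'\rangle$, and let $w_D$ and $\wh w$ be the longest elements
of $D$ and $DwD$. Then
\[[q^i]P_{1,w}=\mu(w_D,\wh w).\]
\end{thm}

\noindent When $k=1$ the coefficient is already $\mu(1,w)$. The structure
constants of the Kazhdan-Lusztig basis satisfy a similar statement
(Theorem \ref{structure}).

The proofs use only the Hecke algebra, and no positivity theorem. The idea
behind them is geometric. We modify a Schubert variety so that a projective
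space $\mathbb P^{k-1}$ appears over one parabolic coset. The degree bound
for intersection cohomology then moves the part of the stalk in degree $k$ to
the leading position.

Polo \cite{P} used resolutions of Schubert varieties and the decomposition
theorem to realize every polynomial in $1+q\Z_{\ge0}[q]$ as a Kazhdan-Lusztig
polynomial. Our construction is in that tradition. His theorem does not
control $\mu$, which was shown to exceed $1$ in type A by McLarnan and
Warrington \cite{MW}, and to grow at least exponentially by Goertzen,
Lacabanne, Tubbenhauer and Vaz \cite{GLTV}. Completing parabolic restriction
coefficients to symmetric strings, as we do in \S\ref{inflation proof}, also
appears in McNulty's work on Hecke characters \cite{Mc}.

These results fall short of settling the counting problem. We do not find a
rule for $\mu$, and we do not show that none exists. What we prove is that, in
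the classical types, the whole problem is equivalent to its special case for
$\mu$. For general Coxeter groups we do not reach $P_{x,w}$ with $x$
arbitrary.

In \S\ref{classical} we describe inflation of permutations. Restriction
coefficients are recalled in \S\ref{restriction}, and inflation is defined
for Coxeter groups in \S\ref{coxeter}. In \S\ref{relation} we check that it
applies to every coset in the classical types. The main theorem is stated in
\S\ref{main section}, and Theorems \ref{counting} and \ref{lower} are deduced
in \S\ref{applications}. The remaining proofs are in \S\ref{proofs}.

\section{Patterns and inflation}

\subsection{Classical inflation}\label{classical}

Write $u\in\mfS_n$ in one-line notation. Deleting the first entry and
flattening gives a pattern $u'\in\mfS_{n-1}$. The permutation $u$ is determined
by $u'$ and $j=u(1)$, and we write $u=j\oplus u'$.

Fix $1\le j\le n$ and $k\ge1$. If $u(1)\ge j$, its \emph{inflation}
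$u^{[j,k]}\in\mfS_{n+k-1}$ is formed as follows. Add $k-1$ to every entry
greater than $j$. Put the unused values $j+1,\dots,j+k-1$ in front. Then sort
the first $k$ entries into decreasing order. For example,
\[4231^{[1,2]}=52341,\qquad 1243^{[1,2]}=21354,\qquad 2431^{[2,3]}=432651,\]
and $u^{[j,1]}=u$.

\subsection{Restriction coefficients}\label{restriction}

Let $(W,S)$ be a Coxeter system, with length function $l$ and Bruhat order
$\le$. We use the normalization of \cite{So}. The Hecke algebra $\cH$ over
$\Z[v,v^{-1}]$ has standard basis $H_x$, with $H_s^2=1+(v^{-1}-v)H_s$. The bar
involution is the ring automorphism with $\ol v=v^{-1}$ and
$\ol{H_s}=H_s+v-v^{-1}$. The Kazhdan-Lusztig element
\[C_w=\sum_{x\le w}h_{x,w}H_x,\qquad h_{x,w}=v^{l(w)-l(x)}P_{x,w}(v^{-2}),\]
is the unique bar-invariant element of $H_w+\sum_xv\Z[v]H_x$. We have
$\mu(x,w)=[v]h_{x,w}$. In particular $\mu(x,w)=0$ unless $x<w$. Put
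\[[k]=\frac{v^k-v^{-k}}{v-v^{-1}}.\]

For $J\subset S$, let $W_J$ be the standard parabolic subgroup, and let $W^J$
be the set of shortest representatives of $W/W_J$. The elements $H_cC_y$, for
$c\in W^J$ and $y\in W_J$, form the hybrid basis of $\cH$ \cite{GH}. Define the
\emph{restriction coefficients} $a_{cy,w}$ by
$C_w=\sum_{c,y}a_{cy,w}H_cC_y$. Equivalently,
\begin{equation}\label{hybrid}
h_{cx,w}=\sum_{y\in W_J}a_{cy,w}\,h_{x,y}\qquad(c\in W^J,\ x\in W_J).
\end{equation}

\begin{lem}\label{degrees}
Let $c_w\in W^J$ represent the coset $wW_J$.
\begin{enumerate}
\item[(a)] $a_{cy,w}=0$ unless $cy\le w$.
\item[(b)] $a_{cy,w}$ lies in $\delta_{cy,w}+v\Z[v]$ and in
$v^{l(w)-l(cy)}\Z[v^{-2}]$.
\item[(c)] $\deg a_{cy,w}\le l(c_w)-l(c)$.
\end{enumerate}
In particular, $a_{cy,w}=\delta_{cy,w}$ if $c=c_w$.
\end{lem}

The proof is given in \S\ref{degree proof}. The last assertion is the familiar
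equality of \cite[Lemma 2.6]{P} and \cite[Theorem 6]{BB}.

\subsection{Inflation in Coxeter groups}\label{coxeter}

If $K$ is a set of simple reflections and $W_K$ is finite, let $w_K$ be its
longest element, and put $\pi(K)=\sum_{z\in W_K}v^{l(w_K)-2l(z)}$. We write
$\alpha_s$ for the simple root of $s$ in the geometric representation.

\begin{defn}
Let $J\subset S$ and $k\ge2$. A \emph{tail of size $k$} for $(W,J)$ is a
Coxeter system $(\wt W,\wt S)$ with $\wt S=S\sqcup K$ and $\wt W_S=W$,
together with an element $t\in K$, satisfying the following conditions, where
$K'=K\setminus\{t\}$.
\begin{enumerate}
\item[(a)] Every element of $K'$ commutes with $S$. The element $t$ commutes
with $J$, and $m(s,t)=3$ for $s\in S\setminus J$.
\item[(b)] $W_K$ is finite, and $\pi(K)=[k]\,\pi(K')$.
\end{enumerate}
\end{defn}

For instance, $K$ may be of type A${}_{k-1}$ with $t$ an end node. We may also
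take $K=\{t,t'\}$ with $m(t,t')=k$.

\begin{defn}
An element $d\in\wt W$ \emph{straightens} $c\in W^J$ if $d$ is shortest in $dW$
and $dc(\alpha_r)$ is a simple root for every $r\in K$. In that case put
$L=dc\,K\,(dc)^{-1}\subset\wt S$. For $u\in W$ with $u\ge c$, the
\emph{inflation} $\wh u$ is the longest element of $W_L\,du\,W_K$.
\end{defn}

The element $c=1$ is always straightened by $d=1$. The next theorem is the
source of all our results. It is proved in \S\ref{inflation proof}.

\begin{thm}\label{inflation}
Fix a tail of size $k$ for $(W,J)$, and suppose that $d$ straightens
$c\in W^J$. If $w\ge c$ and $w\notin cW_J$, then for every $y\in W_J$,
\[[v^k]\,a_{cy,w}=\mu(\wh{cy},\wh w),\]
where $\mu$ is computed in $\wt W$.
\end{thm}

For $k=1$ we set $\wt W=W$ and $\wh u=u$. The formula still holds, by
\eqref{hybrid} and Lemma \ref{degrees}(b).

\subsection{Relation with classical inflation}\label{relation}

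Let $W_n$ be the Weyl group of type A${}_{n-1}$, B${}_n$ or D${}_n$, acting on
$\ve_1,\dots,\ve_n$. Take the simple roots $\ve_i-\ve_{i+1}$, together with
$\ve_n$ in type B and $\ve_{n-1}+\ve_n$ in type D. Assume $n\ge2$, and $n\ge3$ in
type D. Let $J$ consist of all the simple reflections except the first. Then
$W_J=W_{n-1}$ is the stabilizer of $\ve_1$, and $c\in W^J$ is determined by
$c(\ve_1)=\pm\ve_j$.

For $k\ge2$ put $N=n+k-1$, and embed $W_n$ in $W_N$ by letting it act on
$\ve_k,\dots,\ve_N$. Then $W_N$ is a tail of size $k$. The set $K$ consists of
the first $k-1$ simple reflections, and $t$ exchanges $\ve_{k-1}$ and $\ve_k$.

\begin{prop}\label{straight}
For this tail, every $c\in W^J$ can be straightened.
\end{prop}

\begin{proof}
According to the value of $c(\ve_1)$ before the embedding, put
\[(b_1,\dots,b_k)=\begin{cases}
(\ve_j,\dots,\ve_{j+k-1})&\text{for }\ve_j,\\
(\ve_n,\dots,\ve_{N-1},-\ve_N)&\text{for $-\ve_n$ in type D},\\
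(-\ve_{j+k-1},\dots,-\ve_j)&\text{for $-\ve_j$ in all other cases}.
\end{cases}\]
Each $b_i-b_{i+1}$ is a simple root of $W_N$. Let $d$ send $\ve_i$ to $b_i$ for
$i<k$, and send $\ve_k,\dots,\ve_N$ to the unused basis vectors in increasing
order of index. In type D, change the sign of the last image if this is needed
to have $d\in W_N$. This sign change can occur only in the third case, where
$j<n$.

The element $d$ sends each simple root of $W_n$ to a positive root, so it is
shortest in $dW_n$. After the embedding, $c(\ve_k)=\pm\ve_{j+k-1}$. The $j$th
unused basis vector is $\ve_{j+k-1}$, $\ve_N$ and $\ve_j$ in the three cases.
Hence $dc(\ve_k)=b_k$, and $dc(\ve_i-\ve_{i+1})=b_i-b_{i+1}$ for all $i<k$.
\end{proof}

We write $u^{[c,k]}$ for the resulting inflation of $u\ge c$. In type A, with
$c(1)=j$, the condition $u\ge c$ says that $u(1)\ge j$. The group $W_K$ permutes
the first $k$ positions, and $W_L$ permutes the values $j,\dots,j+k-1$. In the
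longest element of the double coset, both of these sets of entries appear in
decreasing order. So $u^{[c,k]}$ is the permutation $u^{[j,k]}$ of
\S\ref{classical}.

\section{The main result}\label{main section}

Keep the notation of \S\ref{relation}. Let $P'$ denote the Kazhdan-Lusztig
polynomials of $W_{n-1}$. Let $M$ be the greatest length of an element of
$W^J$, so that $M=n-1$, $2n-1$, $2n-2$ in types A, B, D respectively.

\begin{thm}\label{main}
Let $x,w\in W_n$, and write $x=cx'$ with $c\in W^J$ and $x'\in W_{n-1}$. If
$w\not\ge c$, then $P_{x,w}=0$. If $w=cw'$ with $w'\in W_{n-1}$, then
$P_{x,w}=P'_{x',w'}$. In all other cases,
\begin{equation}\label{formula}
P_{x,w}(q)=\sum_{y\in W_{n-1}}\ \sum_{k=1}^{M}
\mu\bigl((cy)^{[c,k]},w^{[c,k]}\bigr)\,
q^{(l(w)-l(cy)-k)/2}\,P'_{x',y}(q).
\end{equation}
The value of $\mu$ is zero unless the exponent of $q$ is a nonnegative
integer.
\end{thm}

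\begin{proof}
The first two cases follow from \eqref{hybrid} and Lemma \ref{degrees}. In the
remaining case, that lemma shows that $a_{cy,w}$ is a combination of
$v,\dots,v^M$. By Proposition \ref{straight} and Theorem \ref{inflation},
\[a_{cy,w}=\sum_{k=1}^M\mu\bigl((cy)^{[c,k]},w^{[c,k]}\bigr)\,v^k.\]
Substitute this in \eqref{hybrid}, divide by $v^{l(w)-l(x)}$, and put
$q=v^{-2}$. The last assertion follows from Lemma \ref{degrees}(b).
\end{proof}

If $y$ is maximal subject to $cy\le w$, then \eqref{hybrid} gives
$a_{cy,w}=h_{cy,w}$. The terms of \eqref{formula} with this $y$ therefore add
up to $P_{cy,w}P'_{x',y}$. This is the lower bound of \cite[Theorem 5]{BB} for
the coset $cW_{n-1}$, and the other terms measure its defect exactly.

\begin{ex}
Take $x=1234$ and $w=4231$, so $j=1$. The nonzero restriction coefficients on
this coset are $a_{1432,w}=a_{1243,w}=v^2$. They are detected by inflating
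with $k=2$:
\[P_{21543,52341}=1+q,\qquad P_{21354,52341}=1+2q+q^2.\]
The length differences are $3$ and $5$, so both values of $\mu$ equal $1$.
Formula \eqref{formula} reads
\[P_{1234,4231}=1\cdot P'_{123,321}+1\cdot q\,P'_{123,132}=1+q.\]
The first term is the lower bound of \cite{BB}, and the second is the one it
omits.
\end{ex}

\begin{ex}
Take $x=2431$ and $w=4321$, so $j=2$. Here $P_{x,w}=1$ and $\mu(x,w)=0$. The
only nonzero term of \eqref{formula} has $y=321$ and $k=2$, and its coefficient
is $\mu(32541,53421)=1$.
\end{ex}

\subsection{Special cases and applications}\label{applications}
We give three applications. The first uses Theorem \ref{main}. The other two
use Theorem \ref{inflation} with $c=d=1$.

\vspace{.1in}
\noindent\textbf{(a) Counting rules.}
We prove Theorem \ref{counting}. Apply Theorem \ref{main} again to each
$P'_{x',y}$, and continue until the group is $W_1$, or $W_2$ in type D. In
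those groups $P_{x,w}$ is $1$ if $x\le w$ and $0$ otherwise. This writes each
coefficient of $P_{x,w}$ as a sum of products of at most $n-1$ values of
$\mu$. They are taken in groups $W_N$ with $N\le n+M-1$. Each such group is a
standard parabolic subgroup of $W_{n+M-1}$, and this inclusion preserves
$\mu$. In type A we have $n+M-1=2n-2$.

Suppose that $\mu(x,w)$ is the number of accepting paths of a nondeterministic
polynomial time machine. On input $(x,w,i)$, proceed as follows.
\begin{enumerate}
\item In the smallest group, accept exactly when $x\le w$ and $i=0$.
\item Otherwise write $x=cx'$. Reject if $w\not\ge c$. If $w=cw'$, continue
with $(x',w',i)$.
\item In the remaining case, guess $y\in W_{n-1}$ and $1\le k\le M$. Reject
unless $e=(l(w)-l(cy)-k)/2$ is an integer between $0$ and $i$. Run the machine
for $\mu$ on $((cy)^{[c,k]},w^{[c,k]})$, and on each accepting path continue
with $(x',y,i-e)$.
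\end{enumerate}
There are at most $n$ rounds. Lengths, coset decompositions and inflations can
all be computed in polynomial time. By Theorem \ref{main} the number of
accepting paths is $[q^i]P_{x,w}$. The converse holds because $\mu(x,w)$ is
itself a coefficient of $P_{x,w}$.

\vspace{.1in}
\noindent\textbf{(b) Lower intervals.}
Take $J=\emptyset$. Then $a_{1,w}=h_{1,w}$, and
$[v^k]h_{1,w}=[q^i]P_{1,w}$ for $k=l(w)-2i$. With the tail $K=\{t,t'\}$ we have
$L=K$ and $\wh 1=w_K$, so Theorem \ref{inflation} gives Theorem \ref{lower}.

We could use a tail of type A${}_{k-1}$ instead. Then $\wt W$ is simply laced
whenever $W$ is.

\vspace{.1in}
\noindent\textbf{(c) Structure constants.}
In any Coxeter group, write $C_xC_y=\sum_zh_{x,y,z}C_z$.

\begin{thm}\label{structure}
Choose $m\ge1$ with $v^mh_{x,y,z}\in v\Z[v]$ for all $z$. Let $W^+$ be the free
product of $W$ with the group generated by commuting involutions
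$r_1,\dots,r_m$, and put $w=x\,r_1\cdots r_m\,y$. If $m+i\ge1$, then
\[[v^i]\,h_{x,y,z}=\mu(\wh z,\wh w),\]
where inflation is taken in any tail of size $m+i$ for $(W^+,S)$, with $c=d=1$.
\end{thm}

\begin{proof}
For $A\subset\{1,\dots,m\}$ put $r_A=\prod_{p\in A}r_p$. In the Hecke algebra of
$W^+$,
\[C_xC_{r_1}\cdots C_{r_m}C_y=v^mC_xC_y+
\sum_{A\ne\emptyset}\ \sum_{x',y'\in W}v^{m-|A|}h_{x',x}h_{y',y}H_{x'r_Ay'}.\]
The elements $x'r_Ay'$ are distinct and lie outside $W$. The left side is
bar-invariant, and the right side lies in $H_w+\sum_uv\Z[v]H_u$. So both equal
$C_w$. For the parabolic subgroup $W\subset W^+$ this gives
$a_{z,w}=v^mh_{x,y,z}$. Now apply Theorem \ref{inflation}.
\end{proof}

\section{Double cosets and the Hecke algebra}\label{proofs}

We use the standard properties of Bruhat order, parabolic quotients and roots
from \cite[Chapters 2 and 4]{BjB}. In particular, the map sending an element to
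the shortest element of its parabolic coset preserves Bruhat order. Also, if $d$
is shortest in $dW$, then $l(du)=l(d)+l(u)$ for $u\in W$, and $du\le du'$ if and
only if $u\le u'$.

\subsection{Proof of Lemma \ref{degrees}}\label{degree proof}

The set of $y\in W_J$ with $cy\le w$ is a finite lower set for Bruhat order.
Equation \eqref{hybrid} is solved by inverting the matrix $(h_{x,y})$ on this
set, which gives (a). That matrix is unitriangular and is the identity modulo
$v$. Its $(x,y)$ entry lies in $v^{l(y)-l(x)}\Z[v^{-2}]$. Its inverse has the
same properties, and (b) follows.

For (c), give $v^iH_cC_y$ the weight $i+l(c)$. For $s\in S$ and $c\in W^J$ there
are three possibilities:
\[\ol{H_s}\,H_cC_y=\begin{cases}
H_{sc}C_y+(v-v^{-1})H_cC_y&\text{if $sc>c$ and $sc\in W^J$},\\
H_{sc}C_y&\text{if $sc<c$},\\
H_c\,(C_{s'}-v^{-1})\,C_y&\text{if $sc=cs'$ with $s'\in J$}.
\end{cases}\]
The product $C_{s'}C_y$ is either $(v+v^{-1})C_y$ or an integer combination of
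Kazhdan-Lusztig elements \cite{KL1}. So left multiplication by $\ol{H_s}$ raises
weights by at most one, and all terms of $\ol{H_c}\,C_y$ have weight at most
$l(c)$. Now
\[C_w=\ol{C_w}=\sum_{c\le c_w}\sum_y\ol{a_{cy,w}}\ \ol{H_c}\,C_y,\]
and $\ol{a_{cy,w}}\in\Z[v^{-1}]$. Hence every term of $C_w$ has weight at most
$l(c_w)$. This is (c). \qed

\subsection{Double cosets}\label{double}

From now on we work under the hypotheses of Theorem \ref{inflation}, with
$k\ge2$.

Let $z$ be the shortest element of $W_LzW_K$, and put $K_z=K\cap z^{-1}Lz$ and
$L_z=zK_zz^{-1}$. We use the following standard description of the double coset
\cite[\S2.3]{AB}. We have $W_K\cap z^{-1}W_Lz=W_{K_z}$. Each element of
$W_LzW_K$ is uniquely $gzg'$, with $g'\in W_K$ and with $g\in W_L$ shortest in
$gW_{L_z}$, and the three lengths add. If $z^+$ is the longest element of the
double coset, put
\[N_z=\sum_{x\in W_LzW_K}v^{l(z^+)-l(x)}H_x.\]
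We have $C_{w_K}=\sum_{x\in W_K}v^{l(w_K)-l(x)}H_x$, and similarly for $L$.
Moreover $C_{w_{L_z}}H_z=H_zC_{w_{K_z}}$ and
$C_{w_{K_z}}C_{w_K}=\pi(K_z)C_{w_K}$. Factoring $C_{w_L}$ over the cosets of
$W_{L_z}$, we obtain
\begin{equation}\label{sandwich}
C_{w_L}H_zC_{w_K}=\pi(K_z)\,N_z.
\end{equation}

\begin{lem}\label{cosets}
Let $u\in W$ and $u\ge c$. Then $du$ is the shortest element of $W_L\,du\,W_K$.
We have $K_{du}=K$ if $u\in cW_J$, and $K_{du}=K'$ otherwise.
\end{lem}

\begin{proof}
Put $\alpha=\alpha_t$, and let $B$ be the invariant form of the geometric
representation. For a positive root $\beta$ of $W$ we have
$B(\alpha,\beta)\le0$, with equality exactly when the reflection $r_\beta$ lies
in $W_J$. If $u_1<u_1r_\beta$ in $W$, then $u_1\beta$ is positive and
\[u_1r_\beta\alpha-u_1\alpha=-2B(\alpha,\beta)\,u_1\beta.\]
Add these equations along a Bruhat chain from $c$ to $u$. We find that
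$u\alpha-c\alpha$ is a nonnegative combination of positive roots of $W$, and
that it is zero if and only if $u\in cW_J$.

The element $d$ sends positive roots of $W$ to positive roots. So
\[du\alpha=dc\alpha+d(u\alpha-c\alpha)\]
is positive. Since $dc\alpha$ is simple, $du\alpha$ is simple if and only if
$u\in cW_J$, and then it equals $dc\alpha$. For $r\in K'$, the group $W$ fixes
$\alpha_r$, so $du\alpha_r=dc\alpha_r$ is a simple root of $L$. Thus $du$ has no
right descent in $K$.

The simple roots of $L$ are the $dc\alpha_r$ with $r\in K$. The element
$(du)^{-1}$ sends $dc\alpha_r$ to $\alpha_r$ if $r\in K'$, and sends $dc\alpha$ to
$u^{-1}c\alpha$. The last root is positive, since it contains $\alpha$ with
coefficient $1$. So $du$ has no left descent in $L$, and it is shortest in its
double coset. Finally, $r\in K$ lies in $K_{du}$ exactly when $du\alpha_r$ is a
simple root of $L$, and we have just determined when this happens.
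\end{proof}

In particular, different elements $u\ge c$ give different double cosets.

\subsection{Proof of Theorem \ref{inflation}}\label{inflation proof}

Let $\wt\cH$ be the Hecke algebra of $\wt W$, and let $\cI$ be the span of the
$H_x$ with $x\not\ge dc$. These $x$ form a lower set, so $\cI$ is stable under
the bar involution. Since $dc$ has no left descent in $L$ and no right descent
in $K$, the lifting property shows that $\{x\mid x\ge dc\}$ is a union of double
cosets $W_LxW_K$. Hence $\cI$ is stable under left multiplication by $C_{w_L}$
and right multiplication by $C_{w_K}$. We write $\equiv$ for congruence modulo
$\cI$.

The quotient $\wt\cH/\cI$ is free on the $H_x$ with $x\ge dc$. A bar-invariant
element of it with all coordinates in $v\Z[v]$ is zero, as one sees from a
maximal nonzero coordinate. Therefore:
\begin{quote}
$(*)$ If $z\ge dc$, and $\xi\in H_z+\sum_xv\Z[v]H_x$ is bar-invariant modulo
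$\cI$, then $\xi\equiv C_z$.
\end{quote}

We need one more observation. Suppose that $I\subset\wt S$, that $g$ is shortest
in $g\wt W_I$, and that $g\le dc$. Then
\begin{equation}\label{bar}
\ol{H_g}\,\xi\equiv H_g\,\xi\qquad\text{for all $\xi$ in the Hecke algebra of
$\wt W_I$.}
\end{equation}
Indeed, $\ol{H_g}-H_g$ is a combination of the $H_z$ with $z<g$, and $H_z\xi$ is
supported on $z\wt W_I$. If an element of this coset were $\ge dc\ge g$, then the
shortest element of the coset would be $\ge g$. This contradicts $z<g$.

We first treat the coset $cW_J$. For $x\in W_J$, Lemma \ref{cosets} shows that
$W_L\,dcx\,W_K=dcx\,W_K$, so $N_{dcx}=H_{dc}H_xC_{w_K}$. For $y\in W_J$ put
\[D_y=\sum_{x\in W_J}h_{x,y}N_{dcx}=H_{dc}\,C_y\,C_{w_K}.\]
The element $dc$ sends the simple roots of $J\cup K$ to positive roots. So
\eqref{bar} applies with $g=dc$ and $I=J\cup K$, and $D_y$ is bar-invariant modulo
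$\cI$. By $(*)$,
\begin{equation}\label{bottom}
D_y\equiv C_{\wh{cy}}.
\end{equation}

Next consider
\[Y=C_{w_L}\,H_d\,C_w\,C_{w_K}=\sum_{u\in W}h_{u,w}\,C_{w_L}H_{du}C_{w_K}.\]
By \eqref{bar} with $g=d$ and $I=S$, the element $Y$ is bar-invariant modulo
$\cI$. If $u\not\ge c$, then $du\not\ge dc$, and the term indexed by $u$ lies in
$\cI$. We evaluate the other terms by \eqref{sandwich} and Lemma \ref{cosets},
using $\pi(K)=[k]\pi(K')$. On the coset $cW_J$ we also use \eqref{hybrid}. The
result is $Y\equiv\pi(K')X$, where
\[X=\sum_{u\ge c,\ u\notin cW_J}h_{u,w}N_{du}\;+\;\sum_{y\in W_J}[k]\,a_{cy,w}\,D_y.\]
The scalar $\pi(K')$ is nonzero and bar-invariant, and $\wt\cH/\cI$ is free. So
$X$ is bar-invariant modulo $\cI$.

Write
\[[k]\,a_{cy,w}=b_y+m_y,\qquad b_y\in v\Z[v],\quad \ol{m_y}=m_y.\]
This decomposition exists and is unique. By \eqref{bottom}, the element
$X-\sum_ym_yD_y$ is bar-invariant modulo $\cI$. Since $w\ge c$ and
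$w\notin cW_J$, it lies in $H_{\wh w}+\sum_xv\Z[v]H_x$. Hence $(*)$ gives
\[C_{\wh w}\equiv\sum_{u\ge c,\ u\notin cW_J}h_{u,w}N_{du}\;+\;\sum_{y\in W_J}b_yD_y.\]
Taking the coefficient of $H_{\wh{cy}}$, we get
\[h_{\wh{cy},\wh w}=\sum_{y'\in W_J}b_{y'}\,h_{y,y'}.\]
Every $b_{y'}$ is divisible by $v$, and so is $h_{y,y'}$ when $y'\ne y$. Thus
$\mu(\wh{cy},\wh w)=[v]\,b_y$.

It remains to compute this coefficient. Put $a=a_{cy,w}$ and $f=[k]\,a$. The
coefficients of $v$ and $v^{-1}$ in $m_y$ agree, and $b_y$ has no term in
$v^{-1}$. Therefore
\begin{align*}
[v]\,b_y&=[v]f-[v^{-1}]f=[v^0]\bigl((v^{-1}-v)f\bigr)\\
&=[v^0]\bigl((v^{-k}-v^k)\,a\bigr)=[v^k]\,a-[v^{-k}]\,a.
\end{align*}
The last term vanishes by Lemma \ref{degrees}(b). \qed

\begin{rmk}
In type A the computation has the following geometric meaning, which is not
needed for the proof. Let $E_\bullet$ be the standard flag in $\C^{n+k-1}$, and
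consider partial flags $F_k\subset F_{k+1}\subset\cdots$ with
$F_k\cap E_{j-1}=0$. Choose a hyperplane $H$ of $F_k$ contained in $E_{j+k-1}$,
and impose the Schubert conditions of $w$ on $F_\bullet/H$. The hyperplane is
unique unless $F_k\subset E_{j+k-1}$, and in that case it ranges over a
$\mathbb P^{k-1}$. This accounts for the factor $[k]$. The element $X$ is the
class of the direct image of the intersection complex under the map which
forgets $H$. The polynomials $m_y$ record the summands with smaller support in
the decomposition theorem.
\end{rmk}

\end{document}
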